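\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bfX}{\mathbf{X}_n}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}_R}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}

\begin{document}

\title{A short proof of Bayesian selection consistency\\ for high-dimensional decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Cao that the posterior under a hierarchical $G$-Wishart prior concentrates on the true decomposable graph, even when the dimension far exceeds the sample size.
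A single inequality compares every candidate graph with the truth.
It rests on two elementary calculations, a chi-square moment and a bivariate Hellinger affinity, and needs no triangulations, chains of graphs or tail bounds for sample partial correlations.
One of the original assumptions is removed and the beta-min condition is weakened.
The original statement tacitly requires the bound on the number of edges not to be too small; we make this requirement explicit and show that the statement is false without one.
The posterior convergence rate under the matrix $\ell_1$-norm is also recovered, with no such requirement.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe
\[
X_1,\ldots,X_n \mid \Omega \ \overset{iid}{\sim}\ N_p(0,\Omega^{-1}),
\]
where $p$ may be much larger than $n$ and the precision matrix $\Omega$ is sparse.
The nonzero off-diagonal entries of $\Omega$ define a graph, and one would like the posterior to recover both this graph and the matrix.
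For decomposable graphs the $G$-Wishart prior is a natural choice, because its marginal likelihood is explicit \citep{DL93,Rov00}.

Posterior convergence rates under this prior were found by \citet{BG14} for banded matrices and by \citet{XKG15} for a known decomposable graph.
For an unknown graph, \citet{NPM21} proved that the posterior probability of the true graph tends to one when $p=O(n^a)$ with $a<1/3$.
On the frequentist side, \citet{FD10} had shown that an extended BIC is consistent over decomposable graphs, under conditions that force $p\log p=o(n)$.

\citet{LC21} reached the regime $p\gg n$.
Their main theorem is strong graph selection consistency (Theorem~3.3), from which they obtain rates for the posterior and for a Bayes estimator (Theorems~3.4 and~3.5); we use the numbering of their arXiv version.
Theirs is the only proof of this theorem that we know.
It joins the true graph $G_0$ and a competitor $G$ to a triangulation of $G\cup G_0$ by chains of decomposable graphs, one edge at a time.
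Each step is controlled by Bayes factor bounds and tail bounds for sample partial correlations taken from \citet{NPM21}, and the competitors are then counted according to their overlap with $G_0$.

In this paper, we avoid moving from one graph to another.
We regress each variable on its earlier neighbors in $G$ and compare the fit with the corresponding \emph{population} regression.
Even if $G$ is wrong, each of these regressions is a correctly specified normal linear model, so its likelihood ratio statistic has the usual null distribution.
Consequently, with high probability and for all $G$ with at most $R$ edges,
\[
\text{Bayes factor of $G$ against $G_0$}\ \le\ (n\vee p)^{3R}\ \eta^{|G|-|G_0|}\ \frac{L_G}{L_0}.
\]
Here $\eta$ is the penalty per edge, $L_0$ is the true likelihood, and $L_G$ is the likelihood under the fixed density formed from the population regressions.
If $G$ strictly contains $G_0$, then $L_G=L_0$, and one factor $\eta$ already outweighs $(n\vee p)^{3R}$.
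If $G$ misses a true edge, a $2\times2$ determinant shows that $(L_G/L_0)^{1/2}$ has exponentially small mean.
Summing over $G$ finishes the proof.

The ingredients have precedents.
Population regressions along a candidate ordering, controlled uniformly, appear in work on directed acyclic graphs \citep{GB13,AAZ15}; see \citet{CKG19} and \citet{ZC23} for Bayesian results in that setting.
Taking square roots of likelihood ratios before applying Markov's inequality is a device of \citet{BC91} and \citet{WH01}.
Hellinger separation was used for model selection by \citet{SPZ12}, and \citet{JL15} bounded the Kullback--Leibler divergence caused by a missing edge.
What we add is the combination of these ideas in the inequality above.

Section~\ref{sec:prel} describes the model and the classical facts that we use.
Section~\ref{sec:main} states the results and compares them with those of \citet{LC21}, including a necessary correction when $R$ is small.
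Section~\ref{sec:disc} is a brief discussion, and Appendix~\ref{sec:proofs} contains all proofs.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Write $m=n\vee p$, $[p]=\{1,\ldots,p\}$ and $N=p(p-1)/2$.
The data matrix is $\bfX=(X_1,\ldots,X_n)^T$, and $U=\bfX^T\bfX$.
For $C\subseteq[p]$, let $x_C$ and $B_C$ be the subvector and principal submatrix indexed by $C$.
A matrix $B$ indexed by $C$ is padded with zeros to a $p\times p$ matrix $[B]^0$.
The spectral norm is $\|B\|$, and $\|B\|_1=\max_j\sum_i|B_{ij}|$.
We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$.

\subsection{Gaussian graphical models}

Let $G$ be a decomposable graph on $[p]$ with $|G|$ edges.
Its cliques can be listed as $P_1,P_2,\ldots$ so that each separator $S_l=P_l\cap(P_1\cup\cdots\cup P_{l-1})$, $l\ge2$, lies in an earlier clique \citep[Proposition~2.17]{Lau96}.
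Fix one such list for each $G$, and order the vertices by taking those of $P_1$ first, then those of $P_2\setminus S_2$, and so on.
Let $A_j$ be the set of neighbors of $j$ that precede $j$, and put $F_j=A_j\cup\{j\}$.
Then $\sum_j|A_j|=|G|$.

If $j$ first appears in $P_l$, then $A_j$ is the set of vertices of $P_l$ that precede $j$.
Indeed, if the first clique containing both $j$ and a given earlier neighbor came after $P_l$, the two vertices would lie in its separator, hence in an earlier clique.
Thus $F_j$ is complete, and for any positive set function $\psi$ with $\psi(\emptyset)=1$, telescoping gives
\begin{equation}\label{eq:tel}
\frac{\prod_{l\ge1}\psi(P_l)}{\prod_{l\ge2}\psi(S_l)}=\prod_{j=1}^p\frac{\psi(F_j)}{\psi(A_j)}.
\end{equation}

Let $\Omega=\Sigma^{-1}$ be positive definite, with $\Omega_{ij}=0$ for all distinct $i,j$ not adjacent in $G$.
The density $\varphi$ of $N_p(0,\Sigma)$ equals the left side of \eqref{eq:tel} with $\psi(C)$ the marginal density $\varphi(x_C)$ \citep[Section~5.3]{Lau96}.
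Hence
\begin{equation}\label{eq:fac}
\varphi(x)=\prod_{j=1}^p\varphi(x_j\mid x_{A_j}),\qquad
\Omega=\sum_{j=1}^p\Big\{[(\Sigma_{F_j})^{-1}]^0-[(\Sigma_{A_j})^{-1}]^0\Big\},
\end{equation}
where the second identity follows from the first by comparing exponents.

\subsection{Hierarchical $G$-Wishart prior}

Let $\calD$ be the set of decomposable graphs on $[p]$ with at most $R$ edges.
The prior of \citet{LC21} is
\begin{equation}\label{eq:prior}
\pi(G)\propto\binom{N}{|G|}^{-1}p^{-C_\tau|G|}\quad(G\in\calD),\qquad
\Omega\mid G\sim W_G(\nu,gU),
\end{equation}
with the data-dependent scale of \citet{CS09}.
The law $W_G(\nu,D)$ has density
$I_G(\nu,D)^{-1}\det(\Omega)^{(\nu-2)/2}e^{-\mathrm{tr}(\Omega D)/2}$
on the positive definite matrices with the zeros prescribed by $G$.
It depends on $D$ only through the clique blocks.
For $D=gU$ these are almost surely positive definite once $R+1\le n$, whatever the value of $p$.

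We use two standard facts \citep{DL93,Rov00}.
First, $I_G(\nu,D)$ is the left side of \eqref{eq:tel} with $\psi(C)=I_C(\nu,D_C)$, where, for $k=|C|$,
\begin{equation}\label{eq:const}
I_C(\nu,D_C)=2^{k(\nu+k-1)/2}\,\pi^{k(k-1)/4}\,\det(D_C)^{-(\nu+k-1)/2}\prod_{i=0}^{k-1}\Gamma\Big(\frac{\nu+i}{2}\Big).
\end{equation}
Second, if $\Sigma^{-1}\sim W_G(\nu,D)$ and $C$ is complete, then $(\Sigma_C)^{-1}$ has the ordinary Wishart distribution with $\nu+k-1$ degrees of freedom and scale $(D_C)^{-1}$.

\subsection{Posterior}

Conjugacy gives $\Omega\mid G,\bfX\sim W_G(n+\nu,(1+g)U)$ and $\pi(G\mid\bfX)\propto\pi(G)f(\bfX\mid G)$, where
\begin{equation}\label{eq:marg}
f(\bfX\mid G)=(2\pi)^{-np/2}\,\frac{I_G(n+\nu,(1+g)U)}{I_G(\nu,gU)}.
\end{equation}

\section{Main results}\label{sec:main}

The data are generated from $N_p(0,\Sigma_0)$, and $\bbP_0$ and $\bbE_0$ refer to this law.
The graph of $\Omega_0=\Sigma_0^{-1}$ is $G_0=([p],E_0)$.
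All of these may depend on $n$.
Let $\rho_{ij\mid S}$ be the population partial correlation of coordinates $i$ and $j$ given those in $S$, and put
\[
\rho_*^2=\min\big\{\rho_{ij\mid S}^2:\ (i,j)\in E_0,\ S\subseteq[p]\setminus\{i,j\},\ |S|\le R\big\},
\]
with $\min\emptyset=\infty$.
We use the following conditions.

\medskip
\noindent\textbf{(A)} $G_0$ is decomposable and $|G_0|\le R$.

\smallskip
\noindent\textbf{(B)} $\rho_*^2\ge C_\beta R^3(\log m)/n$ for a constant $C_\beta>0$.

\smallskip
\noindent\textbf{(P)} $R=C_r(n/\log m)^{\xi/3}\ge1$ and $g\asymp m^{-\alpha R}$, where $C_r>0$, $\xi\in[0,1]$, $\alpha>3$, $\nu>2$ and $C_\tau>0$ are constants.
\medskip

Conditions (A) and (P) are (A1) and (P2) of \citet{LC21}, with their choice $\alpha>3$.
Their (B3) imposes the bound in (B) on conditioning sets of size up to $3R$, and they take $C_\beta>6$.
They also assume (A2), that these partial correlations are at most $1-m^{-1/2}$ in absolute value, which we do not need.

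\subsection{Graph selection properties of posteriors}

\begin{theorem}[Strong graph selection consistency]\label{thm:sel}
Suppose that (A) and (P) hold and that, for all large $n$,
\begin{equation}\label{eq:betamin}
\rho_*^2\ \ge\ 4(\alpha R+C_\tau+10)\,\frac{R\log m}{n}.
\end{equation}
Then $\pi(G=G_0\mid\bfX)\pto1$.
In particular, this conclusion holds under (A), (B) and (P) if $R\to\infty$, and more generally if, for all large $n$,
\begin{equation}\label{eq:Rlarge}
C_\beta R^2\ \ge\ 4(\alpha R+C_\tau+10).
\end{equation}
\end{theorem}

Condition \eqref{eq:betamin} is of order $R^2(\log m)/n$, which is smaller than (B) by a factor $R$.
For $C_\beta>6$, inequality \eqref{eq:Rlarge} holds as soon as $R\ge\alpha+\sqrt{C_\tau}+1$.
So Theorem~\ref{thm:sel} contains Theorem~3.3 of \citet{LC21} for every $R$, bounded or not, above this constant.

Their statement has no restriction like \eqref{eq:Rlarge}.
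Their proof uses one implicitly, since its last estimate absorbs a term $\alpha R|G_0|$ into a fixed multiple of $R^3$.
Some restriction is unavoidable, because for fixed $R$ the penalty can overwhelm the signal.

\begin{proposition}[Failure for small $R$]\label{prop:fail}
Fix an integer $R\ge1$ and constants as in (B) and (P), with $\xi=0$, $C_r=R$ and $C_\beta R^3<2\alpha R+2C_\tau+3$.
There is a sequence of models satisfying (A1), (A2), (B3) and (P2) of \citet{LC21} for which $\pi(G=G_0\mid\bfX)\pto0$.
\end{proposition}

This applies, for instance, to $R=1$, $C_\beta=7$ and any $\alpha>3$.
It also applies to any fixed $R$ and $C_\beta$ when $\alpha$ is large enough.

\subsection{Posterior convergence rate for precision matrices}

For estimation we add the eigenvalue condition (B4) of \citet{LC21}.

\medskip
\noindent\textbf{(E)} All eigenvalues of $\Omega_0$ lie in $[\epsilon_0,\epsilon_0^{-1}]$ for a constant $\epsilon_0>0$.
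\medskip

Let $\tilde s_0$ be the largest number of nonzero entries in a column of $\Omega_0$, and let $\widehat G$ maximize $\pi(G\mid\bfX)$.

\begin{theorem}[Posterior convergence rate and Bayes estimator]\label{thm:rate}
Suppose that (A), (B), (E) and (P) hold and that $\log p=o(n)$.
Put $\delta_n=\{(\log m)/n\}^{1/2}$.
There is a constant $M$ such that
\begin{align*}
\bbE_0\,\pi\big(\|\Omega-\Omega_0\|_1\ge M\tilde s_0^2\delta_n\mid\bfX\big)&\longrightarrow0,\\
\bbP_0\big(\|\bbE^\pi(\Omega\mid\widehat G,\bfX)-\Omega_0\|_1\ge M\tilde s_0^2\delta_n\big)&\longrightarrow0.
\end{align*}
\end{theorem}

This contains Theorems~3.4 and~3.5 of \citet{LC21} exactly as stated.
Inequality \eqref{eq:Rlarge} is not assumed, so the rate survives even where selection fails.
Like theirs, our proof splits $\Omega$ over complete sets, but scalar chi-square bounds take the place of random matrix bounds.

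\section{Discussion}\label{sec:disc}

The proof is short because, under (P), the penalty for a single edge exceeds the total fluctuation of the likelihood over all graphs in $\calD$.
There is then no need to track fluctuations edge by edge.
This is not so for the lighter penalty $g\asymp m^{-\alpha}$, which \citet{LC21} use in their Theorems~3.1 and~3.2 to compare $G_0$ with one given competitor, and we do not reprove those two results.
We have also not determined the exact boundary, for small fixed $R$, between \eqref{eq:Rlarge} and the range in Proposition~\ref{prop:fail}.

\appendix
\section{Proofs of main theorems}\label{sec:proofs}

Throughout, $n$ is sufficiently large. In particular $R+1\le n/20$, since $R\lesssim n^{1/3}$.
Let $\varphi_0$ be the density of $N_p(0,\Sigma_0)$.
For $G\in\calD$, define
\[
\varphi_G(x)=\prod_{j=1}^p\varphi_0(x_j\mid x_{A_j}),\qquad
h(G)=-\log\int\sqrt{\varphi_G\,\varphi_0}.
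\]
Thus $\varphi_G$ is the centered normal density obtained by drawing the coordinates in the order attached to $G$, each from its population regression on its earlier neighbors.
Put $L_G=\prod_{t=1}^n\varphi_G(X_t)$ and $L_0=\prod_{t=1}^n\varphi_0(X_t)$.
By \eqref{eq:fac} and by independence of the observations, respectively,
\begin{equation}\label{eq:L}
L_G=L_0\ \text{ if }G\supseteq G_0,\qquad\text{and}\qquad
\bbE_0(L_G/L_0)^{1/2}=e^{-nh(G)}\ \text{ for all }G.
\end{equation}

For $j\notin A$ and $|A|\le R$, let $\RSS_{j,A}=\det U_{A\cup\{j\}}/\det U_A$.
This is the residual sum of squares when column $j$ of $\bfX$ is regressed on the columns in $A$.
Define
\[
\Lambda_{j,A}=\log\frac{(2\pi e\,\RSS_{j,A}/n)^{-n/2}}{\prod_{t=1}^n\varphi_0(X_{t,j}\mid X_{t,A})}.
\]
The numerator is the maximized likelihood of this regression and the denominator is its likelihood at the population parameters, so $\Lambda_{j,A}\ge0$.

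\begin{lemma}\label{lem:mom}
There is an absolute constant $K\ge1$ such that $\bbE_0\,e^{0.9\Lambda_{j,A}}\le K^{|A|+1}$.
\end{lemma}

\begin{proof}
Let $d=|A|$ and $\ell(x)=x-1-\log x$.
Given the columns in $A$, column $j$ follows a normal linear model.
The squared length of its standardized error vector splits into independent parts $V_0\sim\chi^2_d$ and $V\sim\chi^2_{n-d}$, where $V$ is $\RSS_{j,A}$ divided by the error variance.
Hence
\[
\Lambda_{j,A}=\tfrac12V_0+\tfrac n2\,\ell(V/n).
\]
The density of $V/n$ is proportional to $x^{-d/2-1}e^{-n\ell(x)/2}$.
Therefore
\[
\bbE_0\,e^{0.9\Lambda_{j,A}}=10^{d/2}\,\frac{J(n/20)}{J(n/2)},\qquad
J(a)=\int_0^\infty x^{-d/2-1}e^{-a\ell(x)}\,dx=e^aa^{d/2-a}\,\Gamma(a-d/2).
\]
Uniformly for $a\ge d+1$, Stirling's formula gives
\[
\log J(a)=-\tfrac12\log a+\tfrac d2+\big(a-\tfrac{d+1}2\big)\log\big(1-\tfrac d{2a}\big)+O(1)=-\tfrac12\log a+O(d+1).
\]
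The claim follows.
\end{proof}

\begin{lemma}\label{lem:sep}
If $G\in\calD$ does not contain $G_0$, then $h(G)\ge\rho_*^2/8$.
\end{lemma}

\begin{proof}
Take an edge $\{i,j\}$ of $G_0$ missing from $G$, with $i$ preceding $j$ in the order attached to $G$.
Then $i\notin A_j$, and $\rho=\rho_{ij\mid A_j}$ satisfies $\rho^2\ge\rho_*^2$.
Let $u(x)$ and $v(x)$ be the standardized residuals of $x_j$ and $x_i$ in their regressions on $x_{A_j}$ under $\varphi_0$.
Under $\varphi_G$, the variable $u$ is standard normal and independent of the coordinates preceding $j$, and $v$ is a linear function of those coordinates.
So under $\varphi_0$ and $\varphi_G$ the pair $(u,v)$ is centered normal with respective covariances
\[
Q_0=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad
Q_1=\begin{pmatrix}1&0\\0&\sigma^2\end{pmatrix}\quad\text{for some }\sigma>0.
\]
By the Cauchy--Schwarz inequality, passing to a marginal can only increase the Hellinger affinity. Thus
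\[
e^{-h(G)}\le\frac{(\det Q_0\det Q_1)^{1/4}}{\det\{(Q_0+Q_1)/2\}^{1/2}}
=\frac{(1-\rho^2)^{1/4}\,\sigma^{1/2}}{\{(\sigma^2+1-\rho^2/2)/2\}^{1/2}}
\le\Big(\frac{1-\rho^2}{1-\rho^2/2}\Big)^{1/4}\le e^{-\rho^2/8}.
\]
The last two steps use the arithmetic--geometric mean inequality and $1-\rho^2\le(1-\rho^2/2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sel}]
Put $\eta=g/(1+g)$ and $r(G)=\pi(G\mid\bfX)/\pi(G_0\mid\bfX)$.

\smallskip\noindent
\emph{Step 1: the marginal likelihood.}
By \eqref{eq:const}, for a set $C$ of size $k$,
\[
\frac{I_C(n+\nu,(1+g)U_C)}{I_C(\nu,gU_C)}
=\Big(\frac2{1+g}\Big)^{nk/2}\eta^{k(\nu+k-1)/2}\det(U_C)^{-n/2}\prod_{i=0}^{k-1}\frac{\Gamma((n+\nu+i)/2)}{\Gamma((\nu+i)/2)}.
\]
Apply \eqref{eq:tel} to this set function.
Up to factors that do not depend on $G$, formula \eqref{eq:marg} becomes
\begin{equation}\label{eq:node}
f(\bfX\mid G)\ \propto\ \eta^{|G|}\prod_{j=1}^p\gamma(|A_j|)\,\RSS_{j,A_j}^{-n/2}
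\ \propto\ \eta^{|G|}\,L_G\prod_{j=1}^p\gamma(|A_j|)\,e^{\Lambda_{j,A_j}},
\end{equation}
where
\[
\gamma(d)=\frac{\Gamma((n+\nu+d)/2)\,\Gamma(\nu/2)}{\Gamma((\nu+d)/2)\,\Gamma((n+\nu)/2)}=\frac1{\bbE B^{d/2}},\qquad B\sim\mathrm{Beta}(\nu/2,n/2).
\]
Since $B\le1$ and $\bbE B^{-1}=1+n/(\nu-2)$, Jensen's inequality gives
\begin{equation}\label{eq:gamma}
1\le\gamma(d)\le\{1+n/(\nu-2)\}^{d/2}\le m^{0.6d}.
\end{equation}

\smallskip\noindent
\emph{Step 2: one bound for all graphs.}
Write $A_j^0$ for the sets $A_j$ of $G_0$, and let $\calE$ be the event that
\[
\Lambda_{j,A}\le2.3\,|A|\log m\quad\text{whenever }j\notin A,\ 1\le|A|\le R,
\qquad\text{and}\qquad
\sum_{j:A_j^0\ne\emptyset}\Lambda_{j,\emptyset}\le0.1\,R\log m.
\]
By Lemma~\ref{lem:mom} and Markov's inequality, the first requirement fails with probability at most
\[
\sum_{d\ge1}(Km)^{d+1}m^{-2.07d}\le\sum_{d\ge1}(K^2m^{-0.07})^d\longrightarrow0.
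\]
The sum in the second requirement has at most $R$ terms, each of bounded mean, so that requirement fails with probability $O(1/\log m)$.
Hence $\bbP_0(\calE)\to1$.

In $\sum_j(\Lambda_{j,A_j}-\Lambda_{j,A_j^0})$, the terms with $A_j=A_j^0=\emptyset$ vanish.
In the other terms we drop $-\Lambda_{j,A_j^0}\le0$.
On $\calE$ the sum is therefore at most $2.3|G|\log m+0.1R\log m\le2.4R\log m$.
With \eqref{eq:node} and \eqref{eq:gamma}, this shows that on $\calE$
\begin{equation}\label{eq:key}
r(G)\le\frac{\pi(G)}{\pi(G_0)}\;m^{3R}\,\eta^{|G|-|G_0|}\,\frac{L_G}{L_0}\qquad\text{for all }G\in\calD.
\end{equation}

\smallskip\noindent
\emph{Step 3: summation.}
Let $s=|G_0|$.
By \eqref{eq:prior}, the supergraphs of $G_0$ with $k$ extra edges, where $s+k\le R\wedge N$, have total prior ratio at most
$\binom{N-s}{k}\binom Ns\big/\binom N{s+k}=\binom{s+k}{k}\le2^R$.
For these graphs $L_G=L_0$. So on $\calE$, because $\alpha>3$,
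\[
\sum_{G\supsetneq G_0}r(G)\le2^Rm^{3R}\sum_{k\ge1}\eta^k=2^Rm^{3R}g\lesssim(2m^{3-\alpha})^R\longrightarrow0.
\]

Next put $b=\frac12(\alpha R+C_\tau+10)R\log m$.
For every $G$ we have $\pi(G)/\pi(G_0)\le m^{(2+C_\tau)R}$ and $\eta^{|G|-|G_0|}\le\eta^{-R}\le m^{(\alpha R+1/2)R}$.
Thus \eqref{eq:key} gives $r(G)\le e^{2b}m^{-4.5R}L_G/L_0$ on $\calE$.
Also $|\calD|\le(N+1)^R\le m^{2R}$.
By subadditivity of the square root and \eqref{eq:L},
\[
\bbE_0\Big[\mathbf 1_{\calE}\Big\{\sum_{G:\,nh(G)\ge b}r(G)\Big\}^{1/2}\Big]
\le m^{2R}\cdot e^{b}m^{-2.25R}\cdot e^{-b}=m^{-R/4}\longrightarrow0.
\]
Using only (A) and (P), we have proved that
\begin{equation}\label{eq:conc}
\sum_{G\in\calD\setminus\calG}r(G)\pto0,\qquad\text{where }\ 
\calG=\{G_0\}\cup\{G\in\calD:\ G\not\supseteq G_0,\ nh(G)<b\}.
\end{equation}
Condition \eqref{eq:betamin} says that $n\rho_*^2/8\ge b$, so Lemma~\ref{lem:sep} gives $\calG=\{G_0\}$.
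Hence $\pi(G_0\mid\bfX)=\{1+\sum_{G\ne G_0}r(G)\}^{-1}\pto1$.
Finally, (B) and \eqref{eq:Rlarge} imply \eqref{eq:betamin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Take $p=n$ and $g=n^{-\alpha R}$.
Let $\Sigma_0$ be the identity except that $\Sigma_{0,12}=\Sigma_{0,21}=\rho$, where $\rho^2=C_\beta R^3(\log n)/n$.
Then $G_0$ has one edge, all of its partial correlations equal $\rho$, and the four conditions hold for large $n$.
Chebyshev's inequality gives $\hat\rho:=U_{12}/(U_{11}U_{22})^{1/2}=\rho+O_p(n^{-1/2})$.
Comparing $G_0$ with the empty graph by \eqref{eq:node}, and using $\gamma(1)\lesssim n^{1/2}$, we obtain
\[
\pi(G_0\mid\bfX)\le\frac{\eta\,\gamma(1)}{N\,n^{C_\tau}}\,(1-\hat\rho^2)^{-n/2}
\le n^{C_\beta R^3/2-\alpha R-C_\tau-3/2+o_p(1)}\pto0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Note that $\delta_n\to0$.
By \eqref{eq:conc}, $\bbE_0\,\pi(G\notin\calG\mid\bfX)\to0$.
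Since $r(\widehat G)\ge1$, also $\bbP_0(\widehat G\notin\calG)\to0$.
Let $\Omega_G$ be the precision matrix of $\varphi_G$, which is the sum in \eqref{eq:fac} with $\Sigma=\Sigma_0$.
Let $\Delta_G$ be one plus the maximum degree of $G$.
We claim that, for a constant $c$ and all $G\in\calG$,
\begin{equation}\label{eq:family}
|\calG|\le m^c,\qquad\Delta_G\le c\,\tilde s_0,\qquad\|\Omega_G-\Omega_0\|_1\le c\,\delta_n.
\end{equation}
If $\xi>0$, then $R\to\infty$, so $\calG=\{G_0\}$ and the claim is trivial.
If $\xi=0$, then $R$ is fixed and the first two bounds are clear.
For the third, let $\lambda_1,\ldots,\lambda_p$ be the eigenvalues of $\Sigma_0^{1/2}\Omega_G\Sigma_0^{1/2}$. Then
\[
\tfrac12\sum_i\log\cosh\big(\tfrac12\log\lambda_i\big)=h(G)\le b/n\lesssim\delta_n^2,
\]
so $\max_i|\lambda_i-1|\lesssim\delta_n$, and $\|\Omega_G-\Omega_0\|\lesssim\delta_n$ by (E).
Each column of $\Omega_G-\Omega_0$ has at most $2R+1$ nonzero entries, and \eqref{eq:family} follows.

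Now fix $G\in\calG$.
Draw $\bfX$ from $\bbP_0$ and then $\Omega=\Sigma^{-1}$ from $\pi(\cdot\mid G,\bfX)$.
For a complete set $C$ of size $k\ge1$ and a nonzero vector $w$, we have
\begin{equation}\label{eq:F}
w^T(\Sigma_C)^{-1}w=\frac{V_1}{1+g}\,w^T(U_C)^{-1}w=\frac{V_1}{(1+g)V_2}\,w^T(\Sigma_{0,C})^{-1}w,
\end{equation}
where $V_1\sim\chi^2_{n+\nu+k-1}$ and $V_2\sim\chi^2_{n-k+1}$.
These are the classical laws of quadratic forms in a Wishart matrix and in its inverse \citep[Theorems~3.2.8 and~3.2.12]{Mui82}.
Since $k\le R+1\lesssim n^{1/3}$, both $k/n$ and $g$ are $o(\delta_n)$.
The Chernoff bound $\bbP(|\chi^2_\kappa/\kappa-1|>x)\le2e^{-\kappa x^2/8}$, $0<x<1$, then yields a constant $M_1$ such that
\[
\Big|\frac{V_1}{(1+g)V_2}-1\Big|\le M_1\delta_n\quad\text{except with probability at most }m^{-c-4}.
\]
Apply this to the at most $4m^3$ pairs $(C,w)$ in which $C$ is one of the sets $A_j,F_j$ and $w$ is a sum or difference of two coordinate vectors.
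By polarization and (E), except with probability $4m^{-c-1}$, every entry of every $(\Sigma_C)^{-1}-(\Sigma_{0,C})^{-1}$ is at most $M_1\delta_n/\epsilon_0$ in absolute value.
Each vertex lies in at most $2\Delta_G$ of the sets $A_j,F_j$, and each of these has at most $\Delta_G$ elements.
So \eqref{eq:fac} and \eqref{eq:family} give, for a suitable constant $M$,
\[
\|\Omega-\Omega_0\|_1\le2\Delta_G^2M_1\delta_n/\epsilon_0+c\,\delta_n<M\tilde s_0^2\delta_n.
\]
The exceptional probabilities, summed over $G\in\calG$, total at most $4/m$, which proves the first assertion.
For the second, take posterior means in \eqref{eq:fac} and \eqref{eq:F}.
This replaces $V_1$ by its mean $n+\nu+k-1$, and the same bounds apply.
\end{proof}

\end{document}
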